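\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[a4paper,textwidth=155mm,textheight=235mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ee}{\mathrm e}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[2]
\title[Metric pair correlation in Hardy fields]{Metric Poissonian Pair Correlation Property:\\ From $n\log n$ to All Hardy Field Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\raggedbottom
\begin{abstract}
Let $f$ belong to a Hardy field. We show that $(\alpha f(n))_{n\ge1}$ has Poissonian pair correlation for almost every real $\alpha$ if and only if $|f(x)|/\log x\to\infty$ and $\int^\infty(\log\log x)^2x^{-4}|f''(x)|^{-1}\,dx<\infty$. The case $f(x)=x\log x$ is a recent theorem of Tan, Zhang and Zhou. In that case we also show that the exceptional set of $\alpha$ has Hausdorff dimension at most $157/168$, and we obtain a power-saving error term almost everywhere. The main tool is a four-point counting estimate, proved by confining the four variables to one short interval and solving for the position of that interval. For $n\log n$ it lowers the known exponent from $7/3-\sigma$, with a small $\sigma>0$, to $9/4$.
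\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Aistleitner, El-Baz and Munsch~\cite[Open Problems~2 and~3]{AEM} asked whether almost all dilates of $n+\log n$ and of $n\log n$ have Poissonian pair correlation. Tan, Zhang and Zhou answered both questions affirmatively in \cite{TZZ1} and \cite{TZZ2}, by arguments adapted to these two sequences. This paper decides the same question for every sequence defined by a function from a Hardy field, and it sharpens the answer for $n\log n$.

Write $\|t\|$ for the distance from $t$ to $\ZZ$. For a real function $f$ on $[1,\infty)$, put
\[
 R_N(s;\alpha)=\frac1N\#\{1\le m\ne n\le N:\|\alpha(f(m)-f(n))\|\le s/N\}.
\]
The sequence $(\alpha f(n))$ has \emph{Poissonian pair correlation} (PPC) if $R_N(s;\alpha)\to2s$ for all $s\ge0$. When this holds for Lebesgue almost every $\alpha$, the sequence $(f(n))$ is called \emph{metric Poissonian}. A \emph{Hardy field} is a field of germs of real functions at $+\infty$ that is closed under differentiation. Every function built from $x$ and real constants by arithmetic operations, $\exp$ and $\log$ belongs to one.

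Our first theorem is a necessary and sufficient condition. No restriction is placed on the growth of $f$.

\begin{theorem}\label{thm:main}
Let $f$ belong to a Hardy field. Then $(f(n))_{n\ge1}$ is metric Poissonian if and only if
\begin{equation}\label{eq:growth}
 \lim_{x\to\infty}\frac{|f(x)|}{\log x}=\infty
\end{equation}
and
\begin{equation}\label{eq:integral}
 \int^\infty\frac{(\log\log x)^2}{x^4\,|f''(x)|}\,dx<\infty.
\end{equation}
If either condition fails, then $(\alpha f(n))$ has PPC only for a null set of $\alpha$.
\end{theorem}

We regard \eqref{eq:integral} as false when $f''$ is eventually zero. The choice $f(x)=x\log x$ gives \cite[Theorem~1.1]{TZZ2}. The theorem also shows that $n(\log n)^A$ for every $A\ne0$, $n\log\log n$ and $n+\sqrt n$ are metric Poissonian. At the boundary,
\[
 n+\frac{(\log n)(\log\log n)^c}{n}\quad\text{is metric Poissonian exactly when } c>3.
\]
For $n\log n$ itself we strengthen the conclusion in two ways.

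\begin{theorem}\label{thm:nlogn}
Let $f(x)=x\log x$.
\begin{enumerate}
\item[(i)] The set of $\alpha\in\RR$ for which $(\alpha n\log n)$ does not have PPC has Hausdorff dimension at most $157/168$.
\item[(ii)] For almost every $\alpha$ and every $s_0>0$,
\[
 \sup_{0\le s\le s_0}|R_N(s;\alpha)-2s|\ll_{\alpha,s_0}N^{-1/41}.
\]
\end{enumerate}
\end{theorem}

One expects that $\alpha=0$ is the only exception in (i). We do not prove this. Even with optimal input, our second-moment argument would stop at dimension $1/2$.

Theorem~\ref{thm:main} is a pair correlation counterpart of Boshernitzan's criterion for uniform distribution in Hardy fields~\cite{Bos94}. Besides \cite{TZZ1,TZZ2}, several of its cases were known. The powers $n^\theta$ were treated by Rudnick and Sarnak~\cite{RS} for integers $\theta\ge2$, in \cite{AEM} for $\theta>1$, and by Rudnick and Technau~\cite{RT} for $0<\theta<1$. Kerr and Wang~\cite{KW} proved general energy criteria, which cover $f''(x)\gg x^{-1/10^4}$. Lutsko and Technau~\cite{LT} treated $\alpha(\log n)^A$ for $A>1$ and every $\alpha>0$. For $\alpha n+\beta\log n$ with $\beta\ne0$, Yesha~\cite{Yesha} proved PPC for non-Liouville irrational $\alpha$, and the exact condition on $\alpha$ was found in \cite{TZZ3}. Bounds for the dimension of the exceptional set were obtained for integer sequences by Aistleitner, Larcher and Lewko~\cite{ALL}.

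As in \cite{AEM,TZZ2}, a Mellin transform bounds the second moment in $\alpha$ in terms of a zeta sum and the number of solutions of
\[
 |f(n_1)+f(n_2)-f(n_3)-f(n_4)|\le\tau,\qquad n_i\le N.
\]
For monomials this number was estimated sharply by Robert and Sargos~\cite{RobertSargos}, whose proof uses homogeneity. For $n\log n$ and $\tau=1/N$, most of \cite{TZZ2} is devoted to the bound $O(N^{7/3-\sigma})$ on the main dyadic ranges, with $\sigma=5\cdot10^{-5}$.

Our main new step is a different treatment of this count; see Proposition~\ref{prop:energy}. At the cost of a factor $(N/\ell)^2$, we confine the four variables to an interval of length $\ell$. We then fix their differences and count the translates of this pattern that are solutions. Since $f''/f'$ is monotone, there are few of them. This gives the exponent $7/3$ for general $f$ by an elementary argument, and Bourgain's bound for zeta sums~\cite{Bourgain} makes that exponent sufficient. For $n\log n$ we add the idea, taken from \cite{TZZ2}, that an implicitly defined root must be near an integer. After localization the root is nearly a bilinear function, and one $B$-process gives the exponent $9/4$. Near the two boundaries in Theorem~\ref{thm:main} we count pairs directly.

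Section~\ref{sec:reduction} divides the functions into three types and simplifies the statistic. Section~\ref{sec:moment} estimates the second moment and derives both theorems from three propositions. These are proved in Sections~\ref{sec:four}, \ref{sec:slow} and~\ref{sec:linear}. The appendix contains the exponential sum estimate used for $n\log n$.

We write $\ee(t)=\exp(2\pi it)$ and $\widehat g(y)=\int g(x)\ee(-xy)\,dx$. The number $\eps>0$ is arbitrarily small, and $I=[a,b]\subset(0,\infty)$ is a fixed interval. Since $R_N(s;-\alpha)=R_N(s;\alpha)$, only positive $\alpha$ need be considered. Implied constants may depend on $f$, $I$, $\eps$ and on fixed test functions. The constant in an exponent $O(\eps)$ depends only on $f$.

\section{Reduction of the problem}\label{sec:reduction}

\subsection{Three types of functions}\label{sec:types}

Every Hardy field can be enlarged so that it contains $\RR$ and $x$ and is closed under $\exp$ and $u\mapsto\log|u|$; see \cite{Bos81}. Its nonzero elements eventually have constant sign. Hence its elements are eventually monotone, and any two of them are eventually comparable. For a nonzero element $u$ put
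\[
 \deg u=\lim_{x\to\infty}\frac{xu'(x)}{u(x)}=\lim_{x\to\infty}\frac{\log|u(x)|}{\log x}\in[-\infty,\infty].
\]
If $\deg u=\beta$ is finite, integration of $u'/u$ gives
\begin{equation}\label{eq:regular}
 |u(x)|=x^{\beta+o(1)},\qquad u(tx)/u(x)\to t^\beta\quad\text{locally uniformly in }t>0.
\end{equation}
If also $\beta\ne0$, then $|u'|\asymp|u|/x$.

Since $xf'(x)$ has a limit, \eqref{eq:growth} is equivalent to $x|f'(x)|\to\infty$. Assume this, and change the sign of $f$ if necessary so that $xf'(x)\to+\infty$. Put
\[
 \theta=\deg(xf')\in[0,\infty],\qquad \psi(x)=x^3|f''(x)|.
\]
Then $xf''/f'\to\theta-1$, so $\psi(x)\gg x$ whenever $\theta\ne1$. Thus $f$ has exactly one of the following types.
\begin{itemize}
\item[I.] \emph{Slowly growing:} $\theta=0$.
\item[II.] $0<\theta\le\infty$ and $\psi(x)\ge x^{1-o(1)}$.
\item[III.] \emph{Nearly linear:} $\psi(x)\ll x^{1-c}$ for some $c>0$.
\end{itemize}
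Condition \eqref{eq:integral} holds automatically for types I and II. The function $x\log x$ has type II, with $\theta=1$.

Let $f$ have type II with $\theta<\infty$, and put $v=f''/f'$. Then $\deg v=-1$ if $\theta\ne1$, and $-2\le\deg v\le-1$ if $\theta=1$. In both cases
\begin{equation}\label{eq:v}
 f'(x)=x^{\theta-1+o(1)},\qquad x^{-1-o(1)}\le x|v(x)|\ll1,\qquad |v'(x)|\asymp|v(x)|/x.
\end{equation}

Type II is treated in Section~\ref{sec:moment}. The other types are covered by the next two statements.

\begin{proposition}\label{prop:slow}
If $f$ has type I, then $(\alpha f(n))$ has PPC for every $\alpha\ne0$.
\end{proposition}

\begin{proposition}\label{prop:linear}
Let $f$ have type III. If \eqref{eq:integral} holds, then $(f(n))$ is metric Poissonian. Otherwise, for almost every $\alpha$ there is an $s>0$ with $\limsup_NR_N(s;\alpha)=\infty$.
\end{proposition}

\subsection{Small indices}

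For a real sequence $(x_n)$ and finite sets of indices $X,Y$, let $\mathcal C(X,Y;\delta)$ count the pairs $(m,n)\in X\times Y$ with $\|x_m-x_n\|\le\delta$, where $0<\delta<1$. Divide $\RR/\ZZ$ into arcs of length between $\delta/2$ and $\delta$. Cauchy's inequality gives
\begin{equation}\label{eq:CS}
 \mathcal C(X,Y;\delta)^2\ll\mathcal C(X,X;\delta)\,\mathcal C(Y,Y;\delta).
\end{equation}
Taking $X=[1,n_0]$ and $Y=(n_0,N]$, we see that PPC is unaffected by a change of finitely many terms. For functions of the three types we may therefore assume that $f\in C^3[1,\infty)$ and $f'>0$ on $[1,\infty)$.

The following lemma uses the argument of \cite[Lemma~5.2]{Yesha}.

\begin{lemma}\label{lem:bulk}
Suppose that for all $s>0$ and $0<\eta<1$,
\begin{equation}\label{eq:bulk}
 B_N:=\#\{\eta N<n<m\le N:\|x_m-x_n\|\le s/N\}=s(1-\eta)^2N+o(N).
\end{equation}
Then $(x_n)$ has PPC.
\end{lemma}

\begin{proof}
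Let $X_M=(M/2,M]\cap\ZZ$. By \eqref{eq:bulk} with $\eta=1/2$, we have $\mathcal C(X_M,X_M;s/N)\ll_sM$ for integers $1\le M\le N$. Cover $[1,\eta N]$ and $[1,N]$ by the sets $X_M$ with $M=\lfloor2^{-j}\eta N\rfloor$ and $M=\lfloor2^{-j}N\rfloor$, respectively. By \eqref{eq:CS}, only $O_s(\sqrt\eta\,N)$ close pairs are missing from $B_N$. Now let $\eta\to0$. The case $s=0$ follows by monotonicity.
\end{proof}

\subsection{Smoothing and Fourier expansion}

For even nonnegative $g\in C_c^\infty(\RR)$, put
\[
 R_N(g;\alpha)=\frac1N\sum_{1\le m\ne n\le N}\sum_{k\in\ZZ}g\bigl(N(\alpha(f(m)-f(n))+k)\bigr).
\]
If $N'\le N\le N''$, comparison of the index sets and windows gives
\begin{equation}\label{eq:sandwich}
 \frac{N'}{N''}R_{N'}\Bigl(s\frac{N'}{N''};\alpha\Bigr)\le R_N(s;\alpha)\le\frac{N''}{N'}R_{N''}\Bigl(s\frac{N''}{N'};\alpha\Bigr).
\end{equation}
Fix a countable family of functions $g$ that approximates each $\mathbf 1_{[-s,s]}$ in $L^1$ from above and from below. Let $N_k=\lfloor\exp\sqrt k\rfloor$. Since $N_{k+1}/N_k\to1$, \eqref{eq:sandwich} shows that $(\alpha f(n))$ has PPC whenever
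\begin{equation}\label{eq:subsequence}
 R_{N_k}(g;\alpha)\to\widehat g(0)\quad\text{for all $g$ in the family.}
\end{equation}
Also $\sum_kN_k^{-\sigma}<\infty$ for all $\sigma>0$. Hence $(f(n))$ is metric Poissonian if, for every $g$ and $I$, there is a $\sigma>0$ with
\begin{equation}\label{eq:target}
 \int_I|R_N(g;\alpha)-\widehat g(0)|\,d\alpha\ll N^{-\sigma}.
\end{equation}

Define
\[
 S(\xi)=\sum_{n\le N}\ee(\xi f(n)),\qquad F(\xi)=|S(\xi)|^2-N,\qquad U_J(\alpha)=\sum_{J\le j<2J}\widehat g(j/N)F(j\alpha).
\]
Let $J$ run over $1,2,4,\dots$, and let $0<\beta<1$. Poisson summation and the rapid decay of $\widehat g$ give
\begin{equation}\label{eq:fourier}
 R_N(g;\alpha)=\widehat g(0)+E_N(\alpha)+O(N^{-1}),\qquad E_N(\alpha)=\frac2{N^2}\sum_{J\le N^{1+\beta}}U_J(\alpha).
\end{equation}
We take $\beta=\eps$, except in the proof of Theorem~\ref{thm:nlogn}(ii).

\section{The second moment and four-point counts}\label{sec:moment}

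\subsection{The counting input}

For a finite family of real numbers $(z_i)$ and $T>0$, a standard use of the Fej\'er kernel gives
\begin{equation}\label{eq:meanvalue}
 \frac1T\int_{-T}^T\Bigl|\sum_i\ee(\xi z_i)\Bigr|^2d\xi\asymp\#\{(i,j):|z_i-z_j|\le1/T\};
\end{equation}
see \cite{RobertSargos}. The upper bound remains valid when bounded coefficients are inserted in the sum. By \eqref{eq:meanvalue}, multiplying the tolerance by $K\ge1$ multiplies the count by $O(K)$.

Let $\EE(X;\tau)$ be the number of quadruples of integers $n_i\in X$ with
\[
 |f(n_1)+f(n_2)-f(n_3)-f(n_4)|\le\tau.
\]
By \eqref{eq:meanvalue} and Minkowski's inequality,
\begin{equation}\label{eq:minkowski}
 \EE\Bigl(\bigcup_iX_i;\tau\Bigr)^{1/4}\ll\sum_i\EE(X_i;\tau)^{1/4}.
\end{equation}

\begin{proposition}\label{prop:energy}
The following bounds hold uniformly for $\tau>0$.
\begin{enumerate}
\item[(i)] If $f$ has type II and $\theta<\infty$, then for $P\ge1$,
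\[
 \EE([P,2P];\tau)\ll P^\eps\bigl(P^{7/3}+\tau P^{4-\theta}\bigr).
\]
\item[(ii)] If $f(x)=x\log x$, then $\EE([1,N];\tau)\ll N^{9/4}+\tau N^3$.
\end{enumerate}
\end{proposition}

We also need a bound for zeta sums. If $|c(x)|+|xc'(x)|\ll1$, then
\begin{equation}\label{eq:zeta}
 D(t):=\sum_{J\le j<2J}c(j)j^{it}\quad\text{satisfies}\quad |D(t)|^2\ll\frac{J^2}{(1+|t|)^2}+J(1+|t|)^{13/42+\eps}.
\end{equation}
After partial summation, this follows for $|t|\le J$ from the Kusmin--Landau inequality \cite[Theorem~2.1]{GK}. For $|t|>J$ it follows because $(13/84+\eps,55/84+\eps)$ is an exponent pair \cite[Theorem~6]{Bourgain}.

\subsection{Mellin separation for \texorpdfstring{$0<\theta\le1$}{theta at most 1}}

\begin{lemma}\label{lem:mellin}
Let $0<\theta\le1$ and $1\le J\le N^2$. Then
\[
 \int_I|U_J(\alpha)|^2d\alpha\ll N^{O(\eps)}\bigl(N^{4-2\theta}+(JN^\theta)^{13/42}M_J\bigr),\qquad M_J=\int_{aJ/2}^{4bJ}|F(\xi)|^2d\xi.
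\]
The constant depends on $g$ only through $\sup_y(|\widehat g(y)|+|y\widehat g\,'(y)|)$.
\end{lemma}

\begin{proof}
Fix $w\in C_c^\infty((a/2,4b))$ with $w=1$ on $[a,2b]$, and put
\[
 Z(t)=\int_0^\infty w(\xi/J)F(\xi)\xi^{-it}\frac{d\xi}\xi.
\]
Take $c(x)=\widehat g(x/N)$ in \eqref{eq:zeta}. The function $\alpha\mapsto\sum_{J\le j<2J}c(j)w(j\alpha/J)F(j\alpha)$ equals $U_J$ on $I$, and its Mellin transform is $D(t)Z(t)$. Plancherel's theorem and \eqref{eq:zeta} give
\begin{equation}\label{eq:twoterms}
 \int_I|U_J|^2\ll J^2\int_\RR\frac{|Z(t)|^2}{(1+|t|)^2}\,dt+J\int_\RR(1+|t|)^{13/42+\eps}|Z(t)|^2dt.
\end{equation}
The frequencies of $F$ are the numbers $z=f(m)-f(n)$ with $m\ne n$. Since $\theta\le1$, they satisfy
\begin{equation}\label{eq:gaps}
 |m-n|N^{\theta-1-\eps}\ll|z|\ll N^{\theta+\eps}.
\end{equation}
Repeated integration by parts gives $Z(t)\ll_rN^2(JN^{\theta+\eps}/|t|)^r$ for every $r$. So the range $|t|>JN^{\theta+2\eps}$ contributes $O(1)$ to the second term of \eqref{eq:twoterms}. On the remaining range we use $\int|Z|^2\ll M_J/J$, which is again Plancherel's theorem.

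For the first term, let $F_1(\xi)=\sum_{m\ne n}\ee(\xi z)/(2\pi iz)$. Then $F_1'=F$, and $F_1\ll N^{2-\theta+2\eps}$ by \eqref{eq:gaps}. One integration by parts gives
\[
 Z(t)=(1+it)\int_0^\infty\frac{w(\xi/J)F_1(\xi)}\xi\,\xi^{-it}\frac{d\xi}\xi-\int_0^\infty\frac{w'(\xi/J)F_1(\xi)}J\,\xi^{-it}\frac{d\xi}\xi.
\]
As functions of $t$, both integrals have $L^2$ norm $O(J^{-1}\sup|F_1|)$. The first term of \eqref{eq:twoterms} is therefore $O(N^{4-2\theta+4\eps})$.
\end{proof}

Now let $f$ have type II, and let $J\le N^{1+\eps}$. By \eqref{eq:meanvalue}, \eqref{eq:minkowski} and Proposition~\ref{prop:energy}(i),
\begin{equation}\label{eq:MJ}
 M_J\ll J\,\EE([1,N];1/J)\ll N^{O(\eps)}\bigl(N^{10/3}+N^{4-\theta}\bigr).
\end{equation}
The convex function $\frac{13}{42}(1+\theta)+\max(\frac{10}3,4-\theta)$ equals $4-\frac1{28}$ at $\theta=\frac12$ and $4-\frac1{21}$ at $\theta=1$. Hence
\begin{equation}\label{eq:upperhalf}
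 \int_I|U_J|^2\ll N^{4-1/28+O(\eps)}\qquad(1/2\le\theta\le1).
\end{equation}

If $0<\theta<1/2$, then $|f''(x)|=x^{\theta-2+o(1)}$. We apply the second derivative test \cite[Theorem~2.2]{GK} on dyadic ranges of $n$. For $\xi\asymp J$ this gives
\[
 |F(\xi)|\le|S(\xi)|^2+N\ll N^\eps\bigl(JN^\theta+N^{2-\theta}/J\bigr).
\]
By \eqref{eq:meanvalue} and \eqref{eq:gaps}, $\int_0^{4bJ}|F|\ll N^{1+\eps}(J+N^{1-\theta})$. Multiplying these bounds, we find $M_J\ll N^{O(\eps)}(N^{3+\theta}+N^{4-2\theta}/J)$. Lemma~\ref{lem:mellin} now gives
\begin{equation}\label{eq:lowerhalf}
 \int_I|U_J|^2\ll N^{O(\eps)}\bigl(N^{4-1/28}+N^{4-\theta}\bigr)\qquad(0<\theta<1/2).
\end{equation}
There are $O(\log N)$ values of $J$ in \eqref{eq:fourier}. Thus \eqref{eq:upperhalf} and \eqref{eq:lowerhalf} prove \eqref{eq:target} for $0<\theta\le1$.

\subsection{The range \texorpdfstring{$\theta>1$}{theta greater than 1}}

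Here an upper bound for a counting problem suffices, as in \cite{AEM}. Since $|f(m)-f(n)|\gg1$ for $m\ne n$, each pair contributes $O(N^{-2})$ to $\int_IR_N(g;\alpha)\,d\alpha$. At a cost of $O(N^{-\eps})$ in \eqref{eq:target}, we may therefore keep only the pairs with $m,n,|m-n|>N^{1-\eps}$. Let $\mathcal Z$ be the family of their positive differences $f(m)-f(n)$, with multiplicity.

Expand the contribution of these pairs as in \eqref{eq:fourier}. The zero frequency gives $\widehat g(0)+O(N^{-\eps})$. By \eqref{eq:meanvalue}, the mean square over $I$ of $\sum_{J\le j<2J}\widehat g(j/N)\sum_{z\in\mathcal Z}\ee(\alpha jz)$ is $O(\mathcal N_J)$, where
\[
 \mathcal N_J=\#\{J\le j_1,j_2<2J,\ z_1,z_2\in\mathcal Z:|j_1z_1-j_2z_2|\le1\}.
\]
So \eqref{eq:target} follows if $\mathcal N_J\ll N^{4-\sigma+O(\eps)}$ for $J\le N^{1+\eps}$, with $\sigma=\sigma(f)>0$. In this subsection $D(t)$ has coefficients $c=1$.

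Suppose first that $\theta<\infty$. Then $z=N^{\theta+O(\eps)}$ for all $z\in\mathcal Z$. Put $\theta_1=\min(\theta,11/10)$ and $T=JN^{\theta_1-C\eps}$, with $C$ chosen so that $T\le J\min\mathcal Z$. Every solution satisfies $|\log(j_1z_1)-\log(j_2z_2)|\le1/T$. With $Y(t)=\sum_{z\in\mathcal Z}z^{it}$, \eqref{eq:meanvalue} and \eqref{eq:zeta} give
\[
 \mathcal N_J\ll\frac1T\int_{-T}^T|D(t)Y(t)|^2dt\ll\frac{J^2N^4}T+JT^{13/42+\eps}\cdot\frac1T\int_{-T}^T|Y(t)|^2dt.
\]
By \eqref{eq:meanvalue}, \eqref{eq:minkowski} and Proposition~\ref{prop:energy}(i),
\[
 \frac1T\int_{-T}^T|Y|^2\ll\EE\bigl([N^{1-\eps},N];N^{\theta+\eps}/T\bigr)\ll N^{O(\eps)}\bigl(N^{7/3}+N^4/T\bigr).
\]
Therefore $\mathcal N_J\ll N^{O(\eps)}(N^{5-\theta_1}+N^{4-1/60}+N^{4-8/21})$, which suffices.

If $\theta=\infty$, then $f''\to\infty$. This case is contained in \cite[Corollary~2.4]{KW}, but a direct proof is short. For large $N$, all $z\in\mathcal Z$ exceed $N^6$. Let $\mathcal Z_k$ be the part of $\mathcal Z$ in $[2^k,2^{k+3}]$, and let $Y_k(t)=\sum_{z\in\mathcal Z_k}z^{it}$. Let $e_k$ count the pairs in $\mathcal Z_k$ with $|z_1-z_2|\le8$. In any solution, $z_1$ and $z_2$ lie in a common $\mathcal Z_k$. Take $T=2^k\ge N^6/8$. By \eqref{eq:meanvalue} and the divisor bound, $T^{-1}\int_{-T}^T|D|^8\ll J^{4+\eps}$ and $T^{-1}\int_{-T}^T|Y_k|^2\ll e_k$. H\"older's inequality bounds the number of solutions in $\mathcal Z_k$ by a constant times
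\[
 \Bigl(\frac1T\int_{-T}^T|D|^8\Bigr)^{1/4}\Bigl(\frac1T\int_{-T}^T|Y_k|^{8/3}\Bigr)^{3/4}\ll J^{1+\eps}(\#\mathcal Z_k)^{1/2}e_k^{3/4}.
\]
The integer sequence $b_n=\lfloor f(n)\rfloor$ is eventually strictly convex. For $N$ terms of such a sequence, the equation $b_{n_1}+b_{n_2}-b_{n_3}-b_{n_4}=r$ has $O(N^{5/2})$ solutions when $r=0$ \cite{Garaev}, and hence for each $r$ by Cauchy's inequality. Thus $\sum_ke_k\ll N^{5/2}$. Also $\sum_k(\#\mathcal Z_k)^2\ll N^4$. H\"older's inequality in $k$ gives $\mathcal N_J\ll J^{1+\eps}N^{23/8}\ll N^{4-1/8+O(\eps)}$.

This completes the proof of \eqref{eq:target} for every function of type II.

\subsection{Proofs of the main theorems}

We assume Propositions~\ref{prop:slow}, \ref{prop:linear} and~\ref{prop:energy}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \eqref{eq:growth} fails, then $f(n+1)-f(n)\ll1/n$. A sequence with such increments is not uniformly distributed modulo one \cite[Chapter~1, Theorem~2.6]{KN}, whereas PPC implies uniform distribution \cite{ALP,GL}. So no dilate of $(f(n))$ has PPC.

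Suppose that \eqref{eq:growth} holds. For types I and II, condition \eqref{eq:integral} holds too, and $(f(n))$ is metric Poissonian by Proposition~\ref{prop:slow} and by \eqref{eq:target}, respectively. For type III the assertion is Proposition~\ref{prop:linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nlogn}]
The first inequality in \eqref{eq:MJ} holds for every $J\ge1$, so Proposition~\ref{prop:energy}(ii) gives $M_J\ll JN^{9/4}+N^3$. Since $\frac{13}{21}+\frac{13}4-4=-\frac{11}{84}$, Lemma~\ref{lem:mellin} yields
\begin{equation}\label{eq:variance}
 \int_I|E_N(\alpha)|^2d\alpha\ll N^{-11/84+55\beta/42+O(\eps)}.
\end{equation}

(i) Fix $g$ and take $\beta=\eps$. For large $N$, the frequencies of $E_N$ are at most $B=N^{2+2\eps}$ in absolute value. So $E_N$ is unchanged by convolution with $B\phi(B\,\cdot)$, where $\phi$ is a fixed Schwartz function with $\widehat\phi=1$ on $[-1,1]$. Cauchy's inequality gives
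\[
 |E_N(\alpha)|^2\ll B\int_\RR\frac{|E_N(\alpha')|^2}{(1+B|\alpha-\alpha'|)^5}\,d\alpha'.
\]
Cover $I$ by consecutive intervals $I_\nu$ of length $1/B$. We use \eqref{eq:variance} on $[a/2,2b]$ and the trivial bound $E_N\ll N^2$ elsewhere. This gives
\[
 \sum_\nu\sup_{I_\nu}|E_N|^2\ll N^{2-11/84+O(\eps)}.
\]
Thus $\{\alpha\in I:|E_N(\alpha)|>N^{-\eps}\}$ is covered by $O(N^{157/84+O(\eps)})$ intervals of length at most $N^{-2}$. If $d>157/168$ and $\eps$ is small, then $\sum_kN_k^{157/84+O(\eps)-2d}<\infty$. Hence the set of $\alpha\in I$ with $R_{N_k}(g;\alpha)\not\to\widehat g(0)$ has $d$-dimensional Hausdorff measure zero. Part (i) follows from \eqref{eq:subsequence} on taking a countable union over $g$ and $I$.

(ii) Let $N=k^{41}$. Fix an even nonnegative $\chi\in C_c^\infty((-1,1))$ of integral one. For integers $1\le r\le(s_0+3)k$, let $g_r$ be the convolution of $\mathbf 1_{[-r/k,r/k]}$ with $k\chi(k\,\cdot)$, and put $g_0=g_{-1}=0$. Then
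\[
 \widehat{g_r}(y)=\frac{\sin(2\pi ry/k)}{\pi y}\,\widehat\chi(y/k),\qquad |\widehat{g_r}(y)|+|y\,\widehat{g_r}'(y)|\ll_{s_0}1\qquad(r\ge1).
\]
Consequently \eqref{eq:fourier} and \eqref{eq:variance} hold uniformly in $r$, with $\beta=1/41+\eps$. By Chebyshev's inequality, the set of $\alpha\in I$ at which $|E_N(\alpha)|>1/k$ for some $r$ has measure
\[
 \ll k^{3-451/84+55/42+O(\eps)}=k^{-89/84+O(\eps)}.
\]
This is summable in $k$. So, for almost every $\alpha$, we have $R_N(g_r;\alpha)=2r/k+O(1/k)$ for all $r$ and all large $k$. If $r\le ks<r+1$, then $g_{r-1}\le\mathbf 1_{[-s,s]}\le g_{r+2}$. Hence $R_N(s;\alpha)=2s+O(1/k)$ uniformly for $0\le s\le s_0+1$. Finally, apply \eqref{eq:sandwich} with $N'=k^{41}$ and $N''=(k+1)^{41}$, and let $s_0$ run over the positive integers.
\end{proof}

\section{The four-point estimates}\label{sec:four}

We prove Proposition~\ref{prop:energy}. We may assume that $P$ is large. Put $L=\log P$ and $A=\min_{[P,2P]}f'$. By \eqref{eq:regular}, $f'\asymp A$ on $[P,2P]$.

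\subsection{Localization}

Let $\EE_\ell$ be the number of integer solutions of
\begin{equation}\label{eq:local}
 \begin{gathered}
 |f(n_1)-f(n_2)-f(n_3)+f(n_4)|\le\tau,\\
 P\le n_1\le n_2\le n_3\le n_4\le2P,\qquad n_4-n_1\le\ell.
 \end{gathered}
\end{equation}
The next lemma is a counting form of the elementary inequality known as flat decoupling; compare \cite{DGW}.

\begin{lemma}\label{lem:local}
If $0<\tau\le A$ and $1\le\ell\le P$, then $\EE([P,2P];\tau)\ll(P/\ell)^2\EE_\ell$.
\end{lemma}

\begin{proof}
Let $X_\nu$ be the set of integers $n\in[P,2P]$ with $\nu A\ell\le f(n)<(\nu+1)A\ell$, and put $S_\nu(\xi)=\sum_{n\in X_\nu}\ee(\xi f(n))$. Each $X_\nu$ has diameter at most $\ell$, and $O(P/\ell)$ of these sets are nonempty. A quadruple counted by $\EE([P,2P];\tau)$ with $n_i\in X_{\nu_i}$ has $|\nu_1+\nu_2-\nu_3-\nu_4|\le3$. For fixed $\nu_1,\dots,\nu_4$, the Fej\'er kernel and \eqref{eq:meanvalue} bound the number of such quadruples by a constant times
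\[
 \tau\int_{-1/\tau}^{1/\tau}\prod_{i=1}^4|S_{\nu_i}|\le\sum_{i=1}^4\tau\int_{-1/\tau}^{1/\tau}|S_{\nu_i}|^4\ll\sum_{i=1}^4\EE(X_{\nu_i};\tau).
\]
Each index occurs in $O((P/\ell)^2)$ admissible choices of $(\nu_1,\dots,\nu_4)$. Thus $\EE([P,2P];\tau)\ll(P/\ell)^2\sum_\nu\EE(X_\nu;\tau)$.

Among the three ways to split four real numbers into two pairs, the pair sums are closest when the smallest number is paired with the largest. So every quadruple counted by some $\EE(X_\nu;\tau)$ satisfies \eqref{eq:local} after reordering.
\end{proof}

\subsection{Counting translates}

\begin{proof}[Proof of Proposition~\ref{prop:energy}\textup{(i)}]
Write $\tau=\delta A$. Since $A=P^{\theta-1+o(1)}$, we must prove the bound $P^\eps(P^{7/3}+\delta P^3)$. If $\delta>1$, this follows by fixing three variables. Let $\delta\le1$, and put $\vartheta=P|v(P)|$. By \eqref{eq:regular} and \eqref{eq:v},
\[
 P^{-1-o(1)}\le\vartheta\ll1,\qquad |v|\asymp\vartheta/P,\quad|v'|\asymp\vartheta/P^2\quad\text{on }[P,2P].
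\]
Write a solution of \eqref{eq:local} as $(x,x+h,x+k,x+k+y)$, with $0\le h\le k\le\ell$ and $y\ge0$. With $G_h(x)=f(x+h)-f(x)$, the inequality becomes
\begin{equation}\label{eq:G}
 |G_h(x)-G_y(x+k)|\le\delta A.
\end{equation}
If $h=0$ or $y=0$, then $h,y\le1$. These cases give $O(P\ell)$ solutions.

Let $h,y\ge1$. Then \eqref{eq:G} forces $h\asymp y$. On an interval of length $\ell$, the function $\log f'$ varies by $O(\ell\vartheta/P)$. The mean value theorem and \eqref{eq:G} therefore give
\begin{equation}\label{eq:y}
 |y-h|\ll1+h\ell\vartheta/P.
\end{equation}

Now fix $h,k,y$, and consider
\[
 \Theta(x)=\log G_h(x)-\log G_y(x+k),\qquad P\le x\le2P-k-y.
\]
A solution has $|\Theta(x)|\ll\delta/h$. Let $\mu$ and $\mu'$ be the probability measures proportional to $f'(t)\,dt$ on $[x,x+h]$ and on $[x+k,x+k+y]$. Since $f''=vf'$,
\[
 \Theta'(x)=\iint\bigl(v(t)-v(t')\bigr)\,d\mu(t)\,d\mu'(t').
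\]
Here $t\le t'$, because $h\le k$. So the integrand has constant sign, and its absolute value is $\asymp\vartheta(t'-t)/P^2$. Both measures are comparable to uniform measures, for which the mean of $t'-t$ is $k+(y-h)/2\ge k/2$. Hence $|\Theta'(x)|\gg\vartheta k/P^2$, and there are $O(1+\delta P^2/(\vartheta hk))$ possible integers $x$.

Together with \eqref{eq:y}, this gives
\begin{align*}
 \EE_\ell&\ll P\ell+\sum_{1\le h,k\le\ell}\Bigl(1+\frac{h\ell\vartheta}P\Bigr)\Bigl(1+\frac{\delta P^2}{\vartheta hk}\Bigr)\\
 &\ll P\ell+\frac{\vartheta\ell^4}P+\frac{\delta P^2L^2}\vartheta+\delta P\ell^2L.
\end{align*}
Choose $\ell=\min(P,P^{2/3}\vartheta^{-1/3})=P^{2/3+o(1)}\vartheta^{-1/3}$. By Lemma~\ref{lem:local},
\[
 \EE([P,2P];\tau)\le P^{o(1)}\bigl(\vartheta^{1/3}P^{7/3}+\delta\vartheta^{-1/3}P^{8/3}+\delta P^3\bigr)\ll P^\eps\bigl(P^{7/3}+\delta P^3\bigr).\qedhere
\]
\end{proof}

\subsection{The case \texorpdfstring{$n\log n$}{n log n}}

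\begin{proof}[Proof of Proposition~\ref{prop:energy}\textup{(ii)}]
Take $\ell=P^{3/4}$ and $\tau=P^{-3/4}$. We shall show that
\begin{equation}\label{eq:74}
 \EE_\ell\ll P^{7/4}.
\end{equation}
Lemma~\ref{lem:local} then gives $\EE([P,2P];P^{-3/4})\ll P^{9/4}$. By the remark after \eqref{eq:meanvalue}, the count at any tolerance $\tau'$ is $O(P^{9/4}+\tau'P^3)$. Summing over dyadic $P$ with \eqref{eq:minkowski} proves the assertion.

Write a solution of \eqref{eq:local} as $(x,x+h,x+k,x+h+k-d)$, with $0\le h\le k\le\ell$ and $d\le h$. If $h=0$, then $d=0$, and there are $O(P\ell)$ solutions. For $h\ge1$ the condition is $|\Phi|\le\tau$, where
\[
 \Phi=\int_0^h\!\int_0^k\frac{du\,du'}{x+u+u'}-\int_0^d\bigl(1+\log(x+h+k-u)\bigr)\,du.
\]
This excludes $d<0$. If $d=0$, then $hk\ll\tau P$, which leaves $O(P^{5/4}L)$ solutions. If $d\ge1$, then $dL\asymp hk/P$.

Restrict to dyadic ranges $H\le h<2H$ and $K\le k<2K$ with $H,K\le\ell$. Fix one of the $O(HK/P)$ possible values $d\ge1$, so that $c=HK/(dPL)\asymp1$. It is enough to show that there are $O(P^{5/4})$ triples $(x,h,k)$, because the sum of $HKP^{1/4}$ over $H,K$ is $O(P^{7/4})$.

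Substituting $(x,h,k)=(Pt,Hy_1,Ky_2)$, we obtain
\begin{align*}
 \frac\Phi{dL}={}&\int_0^1\!\int_0^1\frac{c\,y_1y_2\,du\,du'}{t+(uHy_1+u'Ky_2)/P}-1\\
 &-\frac1L\int_0^1\Bigl(1+\log\Bigl(t+\frac{Hy_1+Ky_2-ud}P\Bigr)\Bigr)du.
\end{align*}
Since $H,K,d\le P^{3/4}$, this equals $cy_1y_2/t-1+O(1/L)$ in $C^r$ on each fixed compact subset of $(0,\infty)^3$, for each fixed $r$. Let $y\in[1/2,3]^2$ and $t\in[1/C_0,C_0]$, with $C_0$ a large constant. On this set the $t$-derivative of $\Phi/(dL)$ is negative and of size $\asymp1$, and there is exactly one zero $t=\varphi(y)$. The implicit function theorem gives
\[
 \varphi(y)=c\,y_1y_2+O(1/L)\quad\text{in }C^6([1/2,3]^2).
\]
Put $Q=HKP^{-5/4}$, so that $Q\le P^{1/4}$. Every solution satisfies
\[
 |x-P\varphi(h/H,k/K)|\ll\frac{P\tau}{dL}\ll\frac1Q.
\]
If $Q$ is at most a large constant, the number of triples is $O(HK/Q)=O(P^{5/4})$. Otherwise $(h,k)$ determines $x$, and $\|P\varphi(h/H,k/K)\|\ll1/Q$. Fix a nonnegative $w\in C_c^\infty((1/2,3)^2)$ with $w\ge1$ on $[1,2]^2$. The Fej\'er kernel bounds the number of pairs $(h,k)$ by a constant times
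\[
 \frac1Q\sum_{0\le q\le Q}\Bigl|\sum_{h,k}w\Bigl(\frac hH,\frac kK\Bigr)\ee\Bigl(qP\varphi\Bigl(\frac hH,\frac kK\Bigr)\Bigr)\Bigr|.
\]
For $q\ge1$ the inner sum is $O(qP)$, by Lemma~\ref{lem:B}. The total is $O(HK/Q+QP)=O(P^{5/4})$. This proves \eqref{eq:74}.
\end{proof}

\section{Slowly growing functions}\label{sec:slow}

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
The function $|\alpha|f$ also has type I, so we take $\alpha=1$. We verify \eqref{eq:bulk}, allowing constants to depend on $s$ and $\eta$. Put $H=Nf'(N)$. Then $H\to\infty$, $H=N^{o(1)}$, and $f'(x)\asymp H/N$ for $x\asymp N$.

Let $p=f''/(f')^2$. Since $p\sim-1/(xf')$, we have $p\to0$ and $\deg p=0$. In particular $p'\ll1/x$. If $\deg p'<-1$, then $p(x)=-\int_x^\infty p'$ would have negative degree. Hence $\deg p'=-1$.

A pair counted by $B_N$ satisfies
\begin{equation}\label{eq:slowpair}
 |f(m)-f(n)-k|\le s/N
\end{equation}
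for a unique integer $k$. As $H/N\ll f(m)-f(n)\ll H$, we have $1\le k\ll H$ for large $N$. Define
\[
 \phi_k(x)=f^{-1}(f(x)+k),\qquad I_k=\{x>\eta N:\phi_k(x)\le N\},\qquad w_k(x)=\frac s{Nf'(\phi_k(x))}.
\]
Inequality \eqref{eq:slowpair} says that $m-\phi_k(n)$ lies in an interval with endpoints $\pm(1+o(1))w_k(n)$. Here $w_k\asymp1/H=o(1)$ and $\phi_k'(x)=f'(x)/f'(\phi_k(x))\asymp1$. So replacing the condition $m\le N$ by $n\in I_k$ changes the count for each $k$ by $O(1)$.

On $I_k$ we have $\phi_k(x)-x\asymp kN/H$. Logarithmic differentiation of $\phi_k'$ and \eqref{eq:regular} give
\[
 |\phi_k''(x)|=\phi_k'(x)f'(x)\,|p(x)-p(\phi_k(x))|\asymp k|p'(N)|=N^{-1+o(1)}.
\]
By the second derivative test, the sum of $\ee(q\phi_k(n))$ over any subinterval of $I_k$ is $O(q^{1/2}N^{1/2+o(1)})$ for $q\ge1$. Apply the Erd\H os--Tur\'an inequality with $q\le N^{1/3}$. On each subinterval, the number of $n$ with $\phi_k(n)$ in a given arc modulo one then differs from its expected value by $O(N^{2/3+o(1)})$.

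Cut $I_k$ into $O(N^{1/6})$ intervals of length at most $N^{5/6}$. On each of them $w_k$ is constant up to a factor $1+o(1)$. Summing over these intervals and over $k\ll H$, we obtain
\[
 B_N=(1+o(1))\frac{2s}N\int_{\eta N}^N\sum_{\substack{k\ge1\\ \phi_k(x)\le N}}\frac{dx}{f'(\phi_k(x))}+O(N^{5/6+o(1)}).
\]
The increments $\phi_k(x)-\phi_{k-1}(x)$ are $O(N/H)=o(N)$. By the mean value theorem they equal $(1+o(1))/f'(\phi_k(x))$. So the sum telescopes to $N-x+o(N)$, and $B_N=s(1-\eta)^2N+o(N)$. Lemma~\ref{lem:bulk} completes the proof.
\end{proof}

\section{Nearly linear functions}\label{sec:linear}

We prove Proposition~\ref{prop:linear}. Riemann sums over a lattice, and pairs whose difference is a multiple of a good denominator, were used in a similar way for $\alpha n+\beta\log n$ in \cite{Yesha,TZZ3}.

Since $f''\ll x^{-2-c}$, we can write $f(x)=a_1x+a_0+u(x)$ with $u'\ll x^{-1-c}$. Here $a_1>0$, because $xf'\to\infty$. After rescaling $\alpha$, we may assume that
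\[
 f(x)=x+u(x),\qquad \psi(x)=x^3|u''(x)|.
\]
If $\psi\to\infty$, put $\omega=(\log\psi)^2/\psi$, which is eventually decreasing. Condition \eqref{eq:integral} is equivalent to
\begin{equation}\label{eq:omega}
 \psi\to\infty\quad\text{and}\quad\int^\infty\omega(x)\frac{dx}x<\infty.
\end{equation}
Indeed, $\psi$ is eventually comparable with $\log x$ and with $(\log x)^2$. If $\psi\le\log x$, both conditions fail. If $\psi\ge(\log x)^2$, both hold. In between, $\log\psi\asymp\log\log x$.

When $\psi\to\infty$, write $\deg\psi=1+\gamma$, so that $-1\le\gamma<0$. From $u'(x)=-\int_x^\infty u''$ we get $\deg u'=\gamma-1$, that is, $xu''/u'\to\gamma-1$. By \eqref{eq:regular}, there is a constant $c_0\ne0$ such that
\begin{equation}\label{eq:uprime}
 \frac{x^2u'(tx)}{\psi(x)}\to c_0t^{\gamma-1}\quad\text{locally uniformly in }t>0.
\end{equation}

\subsection{The convergent case}

Assume \eqref{eq:omega}, and put $\Psi=\psi(N)$. Then $\Psi\to\infty$ and $\Psi=o(N)$. The lattice
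\[
 \Lambda_N=\Bigl\{\Bigl(\frac hN,\frac{N(\alpha h-k)}\Psi\Bigr):h,k\in\ZZ\Bigr\}
\]
has covolume $1/\Psi$. Let $\lambda_N$ be the length of its shortest nonzero vector. We claim that for almost every $\alpha$,
\begin{equation}\label{eq:shortest}
 \Psi\lambda_N/\log\Psi\to\infty.
\end{equation}
Both $\Psi$ and $\lambda_N$ change by bounded factors on a dyadic range of $N$, so it suffices to consider $N=2^j$. Fix an integer $C$ and put $r=C(\log\Psi)/\Psi$. If $\lambda_N\le r$ and $N$ is large, then $\|\alpha h\|\le r\Psi/N$ for some $1\le h\le rN$. In a unit interval, these $\alpha$ have measure at most $2r^2\Psi=2C^2\omega(N)$. Since $\sum_j\omega(2^j)<\infty$, the Borel--Cantelli lemma proves \eqref{eq:shortest}.

Fix $\alpha>0$ satisfying \eqref{eq:shortest}. We verify \eqref{eq:bulk}, allowing constants to depend on $\alpha,s,\eta$. A reduced basis of $\Lambda_N$ spans a parallelogram of diameter $O(1/(\Psi\lambda_N))=o(1)$, and it gives
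\begin{equation}\label{eq:latticecount}
 \#\{\mathbf p\in\Lambda_N:0<|\mathbf p|\le r\}\ll r/\lambda_N+\Psi r^2\qquad(r>0).
\end{equation}
For $y>0$ and $\eta\le t\le1-y$, define
\[
 \Gamma_N(y,t)=\frac{\alpha N}\Psi\bigl(u(N(t+y))-u(Nt)\bigr),\qquad \Gamma(y,t)=\alpha c_0\int_t^{t+y}x^{\gamma-1}dx.
\]
By \eqref{eq:uprime}, $\Gamma_N\to\Gamma$ and $\partial_t\Gamma_N\to\partial_t\Gamma$ uniformly. On $[\eta N,N]$, the functions $u'$ and $u''$ have constant sign, with $|u'|\asymp\Psi/N^2$ and $|u''|\asymp\Psi/N^3$. Hence $|\Gamma_N|\asymp|\partial_t\Gamma_N|\asymp y$.

Let $(y,z)\in\Lambda_N$ correspond to $(h,k)$. The inequality $|\alpha(f(n+h)-f(n))-k|\le s/N$ is equivalent to $|z+\Gamma_N(y,n/N)|\le s/\Psi$. The set
\[
 \{t\in[\eta,1-y]:|z+\Gamma_N(y,t)|\le s/\Psi\}
\]
is an interval, and we denote its length by $W_N(y,z)/\Psi$. It is empty unless $y<1$ and $|z|\le C_1y+s/\Psi$, for a constant $C_1$. Moreover $W_N(y,z)\ll1/y$. Each lattice point contributes $NW_N/\Psi+O(1)$ pairs to $B_N$, and only $O(\Psi)$ points contribute, by \eqref{eq:latticecount}. Therefore
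\begin{equation}\label{eq:riemann}
 \frac{B_N}N=\frac1\Psi\sum_{(y,z)\in\Lambda_N,\ y>0}W_N(y,z)+o(1).
\end{equation}

Fix a small $\rho>0$. On $y\ge\rho$ the functions $W_N$ are uniformly bounded and have uniformly bounded supports. Put $W(y,z)=2s/|\partial_t\Gamma(y,t)|$ if $z=-\Gamma(y,t)$ with $\eta<t<1-y$, and $W(y,z)=0$ otherwise. By the mean value theorem, $W_N\to W$ uniformly on compact sets that avoid the two curves $z=-\Gamma(y,\eta)$ and $z=-\Gamma(y,1-y)$. These curves have area zero, and the mesh of $\Lambda_N$ tends to zero. So the part $y\ge\rho$ of \eqref{eq:riemann} converges to
\[
 \iint_{y\ge\rho}W(y,z)\,dz\,dy=2s\int_\rho^{1-\eta}(1-y-\eta)\,dy=s(1-\eta-\rho)^2.
\]

Now let $\mathbf p=(y,z)$ contribute with $0<y<\rho$. For large $N$ we have $|\mathbf p|\ge\lambda_N\ge2s/\Psi$, while $|\mathbf p|\le(1+C_1)y+s/\Psi$. Thus $y\asymp|\mathbf p|$. Split $\lambda_N\le|\mathbf p|\ll\rho$ into $O(\log\Psi)$ dyadic ranges $|\mathbf p|\asymp r$. By \eqref{eq:latticecount} and \eqref{eq:shortest}, this part of \eqref{eq:riemann} is
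\[
 \ll\frac1\Psi\sum_r\Bigl(\frac1{\lambda_N}+\Psi r\Bigr)\ll\frac{\log\Psi}{\Psi\lambda_N}+\rho=\rho+o(1).
\]
Letting $\rho\to0$ proves \eqref{eq:bulk}. By Lemma~\ref{lem:bulk}, $(\alpha f(n))$ has PPC.

\subsection{The divergent case}

We use the following one-sided form of Khintchine's theorem, which is a special case of \cite[Theorem~1]{Schmidt}. If $\phi$ is positive and nonincreasing and $\sum_q\phi(q)=\infty$, then for almost every $\alpha$ each of the two inequalities $0<\pm(q\alpha-k)\le\phi(q)$ has integer solutions with $q$ arbitrarily large. Below, $K$ is an arbitrary positive integer. Constants may depend on $\alpha>0$ but not on $K$.

Suppose first that $\psi$ is bounded, so that $u'\ll x^{-2}$. For almost every $\alpha$ there are arbitrarily large $q$ with $\|q\alpha\|\le1/(K^2q)$. Put $N=4Kq$. If $N/2<n\le3N/4$ and $h=jq$ with $1\le j\le K$, then
\[
 \|\alpha(f(n+h)-f(n))\|\le\frac4N+\alpha|u(n+h)-u(n)|\le\frac sN,
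\]
with $s$ independent of $K$. Thus $R_N(s;\alpha)\ge K/4$, and $\limsup_NR_N(s;\alpha)=\infty$.

Suppose now that $\psi\to\infty$ and that the integral in \eqref{eq:omega} diverges. Then $\psi(x)\le(\log x)^2$ eventually. The substitution $x\mapsto x^2$ shows that $\sum_q\omega(q^2)/q=\infty$. So, for almost every $\alpha$, there are arbitrarily large $q$ and integers $k$ such that $\delta=q\alpha-k$ has the sign opposite to the eventual sign of $u'$, and
\[
 \frac1{q^2}\le|\delta|\le\frac{\omega(q^2)}{K^2q}.
\]
The lower bound holds for all large $q$ by the Borel--Cantelli lemma.

Since $u'$ eventually tends monotonically to zero, we can define a large $X$ by $\alpha u'(X)=-\delta/q$. Put $\Psi=\psi(X)$. By \eqref{eq:uprime}, $X^2/\Psi\asymp q/|\delta|\le q^3$. Hence $X\le q^2$ for large $q$, and so $\omega(q^2)\le\omega(X)$. It follows that
\[
 \Bigl(\frac Xq\Bigr)^2\asymp\frac\Psi{q|\delta|}\ge\frac{K^2\Psi}{\omega(X)}=\Bigl(\frac{K\Psi}{\log\Psi}\Bigr)^2.
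\]
Thus $X/q\ge2M$, where $M=c_1K\Psi/\log\Psi$ and $c_1>0$ is a constant. For large $q$ we have $\sqrt\Psi\le M\le\Psi$.

Let $N=\lceil3X\rceil$ and $h=jq$ with $1\le j\le M$, so that $h\le X/2$. Consider
\[
 \Theta_j(x)=\alpha(f(x+h)-f(x))-jk=\alpha\int_x^{x+h}\bigl(u'(t)-u'(X)\bigr)\,dt.
\]
By the monotonicity of $u'$, this function has a zero $x_j\in[X-h,X]$. On $[X/2,2X]$,
\[
 |\Theta_j'(x)|\ll\frac{h\Psi}{X^3}\le\frac{j\Psi}{MX^2}.
\]
For a small constant $0<c_2<1$, every integer $n$ with $x_j\le n\le x_j+c_2MX/(j\Psi)$ therefore satisfies $n\le2X$, $n+h\le N$ and $|\Theta_j(n)|\le1/N$. This interval has length at least $c_2X/\Psi\ge2$. Summing over $j$, we obtain
\[
 R_N(1;\alpha)\gg\frac M\Psi\sum_{j\le M}\frac1j\gg\frac{K\log M}{\log\Psi}\gg K.
\]
Since $K$ is arbitrary, $\limsup_NR_N(1;\alpha)=\infty$. This completes the proof of Proposition~\ref{prop:linear}.\qed

\appendix

\section{A two-dimensional \texorpdfstring{$B$}{B}-process}

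We record the form of the standard second derivative estimate used in Section~\ref{sec:four}.

\begin{lemma}\label{lem:B}
Let $\Omega=[1/2,3]^2$, and let $w$ be a fixed real smooth function supported in the interior of $\Omega$. Let $c\asymp1$, and let $\varphi$ be real and smooth, with $\varphi(y)-cy_1y_2$ sufficiently small in $C^6(\Omega)$. Then, for $1\le H,K\le\lambda$,
\[
 \sum_{h,k\in\ZZ}w\Bigl(\frac hH,\frac kK\Bigr)\ee\Bigl(\lambda\varphi\Bigl(\frac hH,\frac kK\Bigr)\Bigr)\ll\lambda.
\]
\end{lemma}

\begin{proof}
By Poisson summation, the sum equals
\[
 HK\sum_{\xi\in H\ZZ\times K\ZZ}\mathcal I(\xi),\qquad \mathcal I(\xi)=\int w(y)\ee(\lambda\varphi(y)-\xi\cdot y)\,dy.
\]
Expanding the square gives
\[
 |\mathcal I(\xi)|^2\le\int_{\RR^2}\Bigl|\int w(y+z)w(y)\ee\bigl(\lambda(\varphi(y+z)-\varphi(y))\bigr)\,dy\Bigr|\,dz.
\]
The set $\Omega$ is convex, and the Hessian of $\varphi$ is uniformly close to $c\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. So the phase in the inner integral has gradient of size $\asymp\lambda|z|$, and its derivatives of order at most five are $O(\lambda|z|)$. Three integrations by parts bound that integral by $O((1+\lambda|z|)^{-3})$. Hence $\mathcal I(\xi)\ll1/\lambda$ for all $\xi$.

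If $|\xi|\ge C\lambda$ for a large constant $C$, three integrations by parts in $\mathcal I(\xi)$ itself give $\mathcal I(\xi)\ll|\xi|^{-3}$. For $R\ge\lambda$, there are $O(R^2/(HK))$ frequencies with $|\xi|\le R$. The frequencies with $|\xi|\le C\lambda$ therefore contribute $O(\lambda)$, and the others contribute $O(1/\lambda)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEM} C. Aistleitner, D. El-Baz and M. Munsch, \emph{A pair correlation problem, and counting lattice points with the zeta function}, Geom. Funct. Anal. \textbf{31} (2021), 483--512.

\bibitem{ALP} C. Aistleitner, T. Lachmann and F. Pausinger, \emph{Pair correlations and equidistribution}, J. Number Theory \textbf{182} (2018), 206--220.

\bibitem{ALL} C. Aistleitner, G. Larcher and M. Lewko, \emph{Additive energy and the Hausdorff dimension of the exceptional set in metric pair correlation problems}, with an appendix by J. Bourgain, Israel J. Math. \textbf{222} (2017), 463--485.

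\bibitem{Bos81} M. Boshernitzan, \emph{An extension of Hardy's class $L$ of ``orders of infinity''}, J. Anal. Math. \textbf{39} (1981), 235--255.

\bibitem{Bos94} M. Boshernitzan, \emph{Uniform distribution and Hardy fields}, J. Anal. Math. \textbf{62} (1994), 225--240.

\bibitem{Bourgain} J. Bourgain, \emph{Decoupling, exponential sums and the Riemann zeta function}, J. Amer. Math. Soc. \textbf{30} (2017), 205--224.

\bibitem{DGW} C. Demeter, L. Guth and H. Wang, \emph{Small cap decouplings}, Geom. Funct. Anal. \textbf{30} (2020), 989--1062.

\bibitem{Garaev} M. Z. Garaev, \emph{On lower bounds for the $L_1$-norm of exponential sums}, Math. Notes \textbf{68} (2000), 713--720.

\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, Cambridge University Press, 1991.

\bibitem{GL} S. Grepstad and G. Larcher, \emph{On pair correlation and discrepancy}, Arch. Math. \textbf{109} (2017), 143--149.

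\bibitem{KW} B. Kerr and H. Wang, \emph{Metric Poissonian pair correlation for real sequences and energy estimates}, arXiv:2506.17031.

\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, 1974.

\bibitem{LT} C. Lutsko and N. Technau, \emph{Full Poissonian local statistics of slowly growing sequences}, Compos. Math. \textbf{161} (2025), 148--180.

\bibitem{RobertSargos} O. Robert and P. Sargos, \emph{Three-dimensional exponential sums with monomials}, J. Reine Angew. Math. \textbf{591} (2006), 1--20.

\bibitem{RS} Z. Rudnick and P. Sarnak, \emph{The pair correlation function of fractional parts of polynomials}, Comm. Math. Phys. \textbf{194} (1998), 61--70.

\bibitem{RT} Z. Rudnick and N. Technau, \emph{The metric theory of the pair correlation function for small non-integer powers}, J. Lond. Math. Soc. \textbf{106} (2022), 2752--2772.

\bibitem{Schmidt} W. M. Schmidt, \emph{Metrical theorems on fractional parts of sequences}, Trans. Amer. Math. Soc. \textbf{110} (1964), 493--518.

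\bibitem{TZZ1} B. Tan, Z. Zhang and Q.-L. Zhou, \emph{Metric Poissonian pair correlation property. Part 1: The case $n+\log n$}, arXiv:2610.22836.

\bibitem{TZZ2} B. Tan, Z. Zhang and Q.-L. Zhou, \emph{Metric Poissonian pair correlation property. Part 2: The case $n\log n$}, arXiv:2610.22833.

\bibitem{TZZ3} B. Tan, Z. Zhang and Q.-L. Zhou, \emph{Distributional properties of $n\alpha+\theta\log n$}, arXiv:2612.24537.

\bibitem{Yesha} N. Yesha, \emph{The pair correlation of $\alpha n+\beta\log n$ modulo one}, arXiv:2611.32367.

\end{thebibliography}
\end{document}
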